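\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}

\newcommand{\comp}{\mathbb C}
\newcommand{\quot}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dft}{def}

\title[Continuous Rokhlin actions of Hodgkin Lie groups]{A short proof of the classification of continuous Rokhlin actions of Hodgkin Lie groups}
\author{Claude}
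\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Arano and Kubota on actions with the continuous Rokhlin property of a compact connected Lie group $G$ with torsion-free fundamental group: such an action $(A,\alpha)$ is $\mathrm{KK}^G$-equivalent to $C(G)\otimes A^\alpha$, and it is determined by $A^\alpha$ when $A$ is a Kirchberg algebra. A nilpotence argument replaces the Baum--Connes isomorphism for the dual of $G$. Neither quantum groups nor crossed products are used.
\end{abstract}

\maketitle

\section{Introduction}
Izumi~\cite{Izu} showed that the Rokhlin property makes finite group actions on $\Cst$-algebras rigid enough to be classified. The property was extended to compact groups by Hirshberg--Winter~\cite{HW}. Its continuous version, in which paths take the place of sequences, was studied for compact groups by Gardella~\cite{GarKK}, who classified such circle actions on Kirchberg algebras by analyzing the dual automorphism.

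Arano and Kubota~\cite{AK} treated all \emph{Hodgkin Lie groups}, the compact connected Lie groups $G$ with $\pi_1(G)$ torsion-free. Their first main theorem (Theorem~\ref{thm:KK} below) says that a $G$-$\Cst$-algebra $(A,\alpha)$ with the continuous Rokhlin property is $\KK^G$-equivalent to $C(G)\otimes A^\alpha$. Their second (Theorem~\ref{thm:Kir}) says that if $A$ is a Kirchberg algebra, then it is conjugate to $A^\alpha\otimes\cO(G)$ for a model action $\cO(G)$, and it describes the $\K$-groups that occur. Both proofs pass to the dual quantum group $\hat G$. The first rests on the strong Baum--Connes isomorphism for $\hat G$ due to Meyer--Nest~\cite{MN}, the torsion-freeness of $\hat G$ and a computation of $G\ltimes A$. For the second, $\cO(G)$ is built as a crossed product by $\hat G$ and analyzed with Baaj--Skandalis duality and Kishimoto's method. We know of no other proof for general Hodgkin Lie groups.

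In this paper we prove both theorems without any of these tools. The Hodgkin condition enters only through connectedness and Hodgkin's classical theorem~\cite{Hod} that the space $G$ has torsion-free $\K$-theory. The latter is already an input of \cite{AK}, where it serves to compute $\K_*(A)$.

The new step is Proposition~\ref{prp:nil}: \emph{a $\KK^G$-endomorphism of $A$ which vanishes on $A^\alpha$ is nilpotent.} Its $n$-th power factors through the $n$-fold reduced coproduct of $C(G)$, and this is zero for $n>\dim G$ by counting degrees. The argument is modelled on the familiar one for comodules over a connected Hopf algebra (cf.\ Milnor--Moore~\cite{MM}), with $A^\alpha$ in the role of the primitive elements. Now the Rokhlin property provides morphisms in both directions between $A$ and $C(G)\otimes A^\alpha$ which fix $A^\alpha$. Both composites are therefore unipotent, and the first theorem follows.

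For the second theorem, we take as $\cO(G)$ an inductive limit of algebras of functions on $G$, a variant of an example of Gardella (Subsection 2.1 of \cite{GarCpt}). Its properties can be read off from the connecting maps. The passage from $\KK^G$-equivalence to conjugacy is, as in \cite{AK}, the Kirchberg--Phillips theorem followed by Izumi's intertwining argument. This step and the averaging map of Lemma~\ref{lem:av} are not new. We include proofs of both, so that no result on Rokhlin actions is quoted.

\section{Continuous Rokhlin actions of compact groups}
In what follows $G$ is a second countable compact group. Apart from path algebras and their ideals, $\Cst$-algebras are unital and separable. Nuclearity is not assumed before Section~\ref{sec:Kir}.

\subsection{Definition and notation}
For a $G$-$\Cst$-algebra $(A,\alpha)$, let $\mathfrak T_\alpha A$ consist of the elements of $C_b([0,\infty),A)$ whose orbit map is norm continuous, and put $\mathfrak A_\alpha A:=\mathfrak T_\alpha A/C_0([0,\infty),A)$.

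\begin{defn}
The action $\alpha$ has the \emph{continuous Rokhlin property} if there is a unital $*$-homomorphism $\varphi\colon C(G)\to\mathfrak A_\alpha A\cap A'$ which is equivariant for left translation on $C(G)$.
\end{defn}

We write Kasparov products as compositions, from right to left, and use the same letter for a $*$-homomorphism and its class. An identity said to hold ``in $\KK$'' is meant after applying the forgetful functor $\Res\colon\KK^G\to\KK$. An equivalence in $\KK^G$ or $\KK$ is \emph{unital} if it preserves the class of the unit in $\K_0^G$ or $\K_0$, respectively.

For a $\Cst$-algebra $D$, set
\[
TD:=C(G)\otimes D=C(G,D),
\]
where $G$ acts \emph{by left translation only}, whether or not $D$ carries an action. Then $T$ is an additive functor $\KK\to\KK^G$. Let $c_D\colon D\to TD$ be the inclusion of the constant functions. For a $G$-$\Cst$-algebra $(A,\alpha)$, let $\iota_A\colon A^\alpha\to A$ be the inclusion, and define an equivariant $*$-homomorphism
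\[
\rho_A\colon A\to TA,\qquad \rho_A(a)(g):=\alpha_{g^{-1}}(a).
\]
We drop the subscript $A$ when it is clear. The \emph{untwisting map} $F\mapsto(g\mapsto g^{-1}\cdot F(g))$ is an equivariant isomorphism from $C(G)\otimes A$ with the diagonal action onto $TA$. It sends $f\otimes a$ to $f\rho(a)$.

Both $c$ and $\rho$ are natural: for $y\in\KK(A,B)$ and $x\in\KK^G(A,B)$,
\begin{equation}\label{eq:nat}
c_B\,y=T(y)\,c_A\ \text{ in }\KK,\qquad \rho_B\,x=T(\Res x)\,\rho_A\ \text{ in }\KK^G.
\end{equation}
Indeed, both sides of the first identity are the exterior product of $\comp\to C(G)$ and $y$. For the same reason, that identity holds for $x$ in $\KK^G$ if we use diagonal actions. Represent $x$ by a Kasparov module $\mathcal E$ with an invariant operator, and untwist $C(G,A)$, $C(G,B)$ and $C(G,\mathcal E)$. This gives the second identity.

\subsection{The averaging map}
By an \emph{asymptotic morphism} we mean a pointwise norm continuous path $(\psi_t\colon D\to A)_{t\geq0}$ of completely positive contractions such that $\psi_t(ab)-\psi_t(a)\psi_t(b)\to0$ for all $a,b\in D$. If each $\psi_t$ is equivariant, it has a class in $\KK^G(D,A)$ by \cite{Tho}. This class is compatible with $\Res$ and with composition with equivariant $*$-homomorphisms on either side. If $\psi_t$ converges pointwise to a $*$-homomorphism, the two have the same class.

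The next lemma appears in Subsection 2.2 of \cite{AK} and in Section 1 of \cite{GarKK}. The lifting argument is taken from the latter.

\begin{lem}\label{lem:av}
Let $(A,\alpha)$ have the continuous Rokhlin property. There is an equivariant asymptotic morphism $\mu_t\colon TA\to A$ with $\mu_t(\rho(a))\to a$ for all $a\in A$. Its class $\mu\in\KK^G(TA,A)$ and a suitable $E\in\KK(A,A^\alpha)$ satisfy
\begin{equation}\label{eq:av}
\mu\rho=1\ \text{ in }\KK^G,\qquad \mu c=\iota E\ \text{ and }\ E\iota=1\ \text{ in }\KK.
\end{equation}
\end{lem}
\begin{proof}
Since $\varphi(C(G))$ commutes with $A$, untwisting gives an equivariant $*$-homomorphism $\psi\colon TA\to\mathfrak A_\alpha A$ with $\psi(f\rho(a))=\varphi(f)a$. It is the pointwise limit of the maps
\[
F\mapsto\sum\nolimits_j\varphi(h_j)^{1/2}\,\alpha_{g_j}(F(g_j))\,\varphi(h_j)^{1/2},
\]
where $(h_j)$ runs through finite partitions of unity on $G$ with mesh tending to $0$ and $g_j\in\operatorname{supp}h_j$. Each of these maps lifts to a completely positive contraction into $\mathfrak T_\alpha A$, because the column $(\varphi(h_j)^{1/2})_j$ lifts to a contraction. Liftable maps form a point-norm closed set (Theorem 6 of \cite{Arv}; see Lemma C.2 of \cite{BO}), so $\psi$ has such a lift too. Averaging the lift over $G$ makes it equivariant, and evaluating at $t$ gives $\mu_t$.

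Constant functions are invariant in $TA$. Hence $E_t:=\mu_t\circ c$ is an asymptotic morphism from $A$ to $A^\alpha$, and we let $E$ be its class. For $b\in A^\alpha$ we have $c(b)=\rho(b)$, so $E_t(b)\to b$.
\end{proof}

\section{The $\KK^G$-equivalence class for Hodgkin Lie groups}
Let $G$ be a Hodgkin Lie group. By Theorem A of \cite{Hod}, the finitely generated group $\K^*(G)$ is free abelian. For $S\subset\{1,\dots,n\}$, let $m_S\colon G^n\to G$ be the product, in increasing order, of the coordinates indexed by $S$. The empty product is the identity element $e$.

\begin{lem}\label{lem:top}
For $n>\dim G$, the reduced coproduct
\[
\delta_n:=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,m_S^*\in\KK(C(G),C(G^n))
\]
is zero.
\end{lem}
\begin{proof}
By the universal coefficient and K\"unneth theorems \cite{RS}, this $\KK$-group is $\Hom(\K^*(G),\K^*(G^n))$, and $\K^*(G^n)$ is torsion-free. Thus the Chern character of $G^n$ is injective, and it is enough to check the vanishing in rational cohomology. There the sum equals
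\[
(1-\kappa^*)^{\otimes n}\circ m^*\colon H^*(G;\quot)\to H^*(G;\quot)^{\otimes n},
\]
where $m$ is the product of all coordinates and $\kappa\colon G\to G$ is the constant map with value $e$. The image of $m^*$ lies in degrees at most $\dim G<n$. A tensor product of $n$ homogeneous classes of total degree less than $n$ has a factor in $H^0(G;\quot)$, and $1-\kappa^*$ kills this factor because $G$ is connected.
\end{proof}

\begin{prp}\label{prp:nil}
Let $(A,\alpha)$ have the continuous Rokhlin property, and let $x\in\KK^G(A,A)$ satisfy $x\iota=0$ in $\KK$. Then $x^n=0$ in $\KK^G$ for $n>\dim G$.
\end{prp}
\begin{proof}
We first work in $\KK$. Put $d:=\rho-c\in\KK(A,TA)$, and define $d_k\in\KK(A,T^kA)$ by $d_1:=d$ and $d_{k+1}:=T(d_k)\,d$. Expanding the product expresses $d_n$ as the sum, with signs $(-1)^{n-|S|}$, of the $*$-homomorphisms
\[
A\to T^nA=C(G^n,A),\qquad a\mapsto\bigl(g\mapsto\alpha_{m_S(g)^{-1}}(a)\bigr).
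\]
Hence $d_n=(\delta_n\otimes\id_A)\,\rho=0$ by Lemma~\ref{lem:top}.

By \eqref{eq:av} we have $1=\mu d+\iota E$, and so $x=x\mu d$ factors through $d_1$. If $x^k=y\,d_k$ for some $y\in\KK(T^kA,A)$, then \eqref{eq:nat} gives
\[
x^{k+1}=x\mu\,d\,x^k=x\mu\,T(x^k)\,d=x\mu\,T(y)\,d_{k+1}.
\]
By induction $x^n$ factors through $d_n$, that is, $\Res x^n=0$. Finally, in $\KK^G$ we have $x^n=\mu\rho\,x^n=\mu\,T(\Res x^n)\,\rho=0$.
\end{proof}

\begin{thm}[Section 3 of \cite{AK}]\label{thm:KK}
Let $G$ be a Hodgkin Lie group. Every $G$-$\Cst$-algebra $(A,\alpha)$ with the continuous Rokhlin property is unitally $\KK^G$-equivalent to $C(G)\otimes A^\alpha$.
\end{thm}
\begin{proof}
Write $B:=A^\alpha$ and consider
\[
\xi:=\mu\,T(\iota)\in\KK^G(TB,A),\qquad \eta:=T(E)\,\rho\in\KK^G(A,TB).
\]
The equivariant $*$-homomorphisms $\rho\iota$ and $T(\iota)c_B$ coincide. Hence \eqref{eq:av} yields $\xi c_B=\iota$ and $\eta\iota=c_B$ in $\KK^G$, so that
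\[
(1-\xi\eta)\,\iota=0,\qquad (1-\eta\xi)\,c_B=0.
\]
The algebra $TB$ has the continuous Rokhlin property, since $C(G)$ is central in it, and $c_B$ is the inclusion of its fixed point algebra. By Proposition~\ref{prp:nil} for $A$ and for $TB$, both $1-\xi\eta$ and $1-\eta\xi$ are nilpotent. Therefore $\xi\eta$ and $\eta\xi$ are invertible, and so is $\eta$. It is unital because $\eta\iota=c_B$.
\end{proof}

\section{Continuous Rokhlin actions on Kirchberg algebras}\label{sec:Kir}
We now deduce the classification up to conjugacy from Theorem~\ref{thm:KK}.

\subsection{Preliminaries on Kirchberg algebras}
A \emph{Kirchberg algebra} is a nuclear $\Cst$-algebra $A$ which is purely infinite and simple. The latter means that $A\neq\comp$ and that for each nonzero $b\geq0$ there is $z\in A$ with $zbz^*=1$. We use the following standard non-equivariant results.
\begin{enumerate}
\item[(K1)] If $D$ is simple and nuclear, then $\cO_\infty\otimes D$ is a Kirchberg algebra. It is isomorphic to $D$ when $D$ is a Kirchberg algebra. Moreover $\cO_\infty^{\otimes\infty}\cong\cO_\infty$ (Theorems 4.1.10 and 7.2.6 of \cite{Ror}).
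\item[(K2)] A unital $\KK$-equivalence between Kirchberg algebras is the class of an isomorphism (Corollary 4.2.2 of \cite{Phi}).
\item[(K3)] For Kirchberg algebras $A$ and $B$, two unital $*$-homomorphisms $A\to C(G,B)$ with the same $\KK$-class are approximately unitarily equivalent. (Theorem 4.1.1 of \cite{Phi} gives this after stabilizing $C(G,B)\cong\cO_\infty\otimes C(G,B)$. The unitaries almost commute with the unit of $C(G,B)$, so they can be cut down.)
\item[(K4)] UCT-Kirchberg algebras are classified by $(\K_0,[1],\K_1)$, and all such triples with countable abelian groups occur (Theorem 4.2.4 of \cite{Phi} and Section 4.3 of \cite{Ror}).
\end{enumerate}

\subsection{The model as an inductive limit}
Let $G$ be a compact connected Lie group. Fix a projection $p\neq0,1$ in $\cO_\infty$ and a sequence $(g_k)_{k\geq0}$ in $G$ all of whose tails are dense. Put $D_k:=T(\cO_\infty^{\otimes k})$. For $h\in G$, define
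\[
j_h\colon D_k\to D_{k+1},\qquad j_h(F)(g):=F(g)\otimes p+F(gh)\otimes(1-p).
\]
This unital embedding is equivariant, as left and right translations commute. Set $\cO(G):=\varinjlim\,(D_k,j_{g_k})$.

\begin{prp}\label{prp:model}
For every Kirchberg algebra $D$ with the trivial action, $D\otimes\cO(G)$ is a Kirchberg $G$-algebra with the continuous Rokhlin property whose fixed point algebra is isomorphic to $D$. The same holds for $\cO(G)$ itself, with fixed point algebra $\cO_\infty$.
\end{prp}
\begin{proof}
Let $F\in D_k$ be nonzero. By density and compactness there is $r>k$ such that, for every $g\in G$, we have $F(gg_l)\neq0$ for some $k\leq l<r$. The value at $g$ of the image of $F$ in $D_r$ has $F(gg_l)\otimes q_l$ as a direct summand, where $q_l$ is a nonzero projection. So this image vanishes nowhere, and it is full in $D_r$ since $\cO_\infty^{\otimes r}$ is simple. Hence $\cO(G)$ is simple. It is nuclear, and it has $\cO_\infty$ as a tensor factor, because for $k\geq1$ the connecting maps leave the first copy of $\cO_\infty$ untouched. By (K1), $\cO(G)$ and $D\otimes\cO(G)$ are Kirchberg algebras.

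The fixed points of $D_k$ are the constants, on which $j_h$ is $a\mapsto a\otimes1$. Averaging over $G$, we see that the fixed point algebras of $\cO(G)$ and $D\otimes\cO(G)$ are $\cO_\infty^{\otimes\infty}\cong\cO_\infty$ and $D\otimes\cO_\infty^{\otimes\infty}\cong D$.

Choose paths $h_k\colon[k,k+1]\to G$ from $g_k$ to $e$. For $f\in C(G)$ and $t\in[k,k+1]$, put
\[
\varphi_t(f):=j_{h_k(t)}(f1_{D_k})\in D_{k+1}\subset\cO(G).
\]
This runs from the image of $f1_{D_k}$ to $f1_{D_{k+1}}$, so we get a continuous path of equivariant unital $*$-homomorphisms. For $t\in[k,k+1]$, the function $\varphi_t(f)$ takes values in $1\otimes(\comp p+\comp(1-p))$, and hence commutes with $j_{g_k}(D_k)$. Thus $\varphi_t$ and $1\otimes\varphi_t$ give the continuous Rokhlin property.
\end{proof}

\subsection{Classification up to conjugacy}
The next proposition is contained in Subsection 4.3 of \cite{AK}. The method is that of Theorem 3.5 of \cite{Izu}; see also Section 5 of \cite{BSV}.

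\begin{prp}\label{prp:conj}
Let $G$ be a compact group. Unitally $\KK^G$-equivalent Kirchberg $G$-algebras $(A,\alpha)$ and $(B,\beta)$ with the continuous Rokhlin property are conjugate.
\end{prp}
\begin{proof}
Call an isomorphism between $A$ and $B$, in either direction, \emph{admissible} if its $\KK$-class is the restriction of a $\KK^G$-equivalence. One exists by (K2), and admissibility passes to inverses and to unitary conjugates.

Fix compact $G$-invariant sets $X\subset A$ and $Y\subset B$ with dense linear span, and write $\|\cdot\|_X$ and $\|\cdot\|_Y$ for the uniform norms of maps on them. For a bounded linear map $\theta\colon A\to B$, put $\dft(\theta):=\max_g\|\theta\alpha_g-\beta_g\theta\|_X$. Since $X$ is invariant,
\begin{equation}\label{eq:lip}
\dft(\theta')\leq\dft(\theta)+2\|\theta'-\theta\|_X.
\end{equation}
The same definition and inequality apply to maps $B\to A$, with $Y$ in place of $X$. We claim that for an admissible $\theta\colon A\to B$ and $\varepsilon>0$ there is an admissible $\theta'$ such that
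\begin{equation}\label{eq:step}
\begin{gathered}
\dft(\theta')\leq\varepsilon,\qquad \|\theta'-\theta\|_X\leq\dft(\theta)+\varepsilon,\\
\|\theta'^{-1}-\theta^{-1}\|_Y\leq\dft(\theta^{-1})+\varepsilon.
\end{gathered}
\end{equation}

By \eqref{eq:nat}, the unital $*$-homomorphisms $\pi_0:=\rho_B\theta$ and $\pi_1:=T(\theta)\rho_A$ from $A$ to $TB$ have the same $\KK$-class. By (K3), there is a unitary $u\in TB$ with $\|\Ad(u)\pi_0-\pi_1\|_Z<\varepsilon/2$ on the compact set $Z:=X\cup\theta^{-1}(Y)$. Let $\mu_t\colon TB\to B$ be as in Lemma~\ref{lem:av}. Then $\mu_t\pi_0\to\theta$ uniformly on $Z$, and $\mu_t(u)-v_t\to0$ for suitable unitaries $v_t\in B$. So for large $t$, the maps $\theta':=\Ad(v_t)\theta$ and $\sigma:=\mu_t\pi_1$ satisfy
\[
\|\theta'(a)-\sigma(a)\|\leq\varepsilon/2,\qquad
\|\sigma(a)-\theta(a)\|\leq\|\pi_1(a)-\pi_0(a)\|+\varepsilon/2
\]
for all $a\in Z$. As $\sigma$ is equivariant, \eqref{eq:lip} gives $\dft(\theta')\leq\varepsilon$. Next,
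\[
\|\pi_1(a)-\pi_0(a)\|=\max\nolimits_g\|\theta\alpha_g(a)-\beta_g\theta(a)\|
\]
is at most $\dft(\theta)$ for $a\in X$ and at most $\dft(\theta^{-1})$ for $a\in\theta^{-1}(Y)$. Since $\|\theta'^{-1}(b)-\theta^{-1}(b)\|=\|\theta'(a)-\theta(a)\|$ for $b=\theta(a)$, the claim follows.

Starting from an admissible $\theta_0$, apply the claim with $\varepsilon=2^{-n}$ to obtain $\theta_n$ from $\theta_{n-1}$ for odd $n$, and, exchanging $A$ and $B$, to obtain $\theta_n^{-1}$ from $\theta_{n-1}^{-1}$ for even $n$. For $n\geq2$, one of $\dft(\theta_n)$ and $\dft(\theta_n^{-1})$ is at most $2^{-n}$. By \eqref{eq:lip} and \eqref{eq:step}, the other is at most $3\cdot2^{-(n-1)}+2\cdot2^{-n}$. By \eqref{eq:step} again, $(\theta_n)$ and $(\theta_n^{-1})$ are Cauchy on $X$ and $Y$, so they converge pointwise on $A$ and $B$. The limits are mutually inverse $*$-homomorphisms with $\dft=0$, hence equivariant.
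\end{proof}

\begin{remk}
For a Hodgkin Lie group, Theorem~\ref{thm:KK} shows that $\cO(G)$ is unitally $\KK^G$-equivalent to $C(G)\otimes\cO_\infty$, hence to $C(G)$. By Proposition~\ref{prp:conj}, it is up to conjugacy the only Kirchberg $G$-algebra with the continuous Rokhlin property in this class. So it agrees with the model of \cite{AK}.
\end{remk}

\begin{thm}[Subsection 4.3 of \cite{AK}]\label{thm:Kir}
Let $G$ be a Hodgkin Lie group, and let $(A,\alpha)$ and $(B,\beta)$ be Kirchberg $G$-algebras with the continuous Rokhlin property.
\begin{enumerate}
\item $A$ is conjugate to $A^\alpha\otimes\cO(G)$.
\item $A$ and $B$ are conjugate if and only if $A^\alpha\cong B^\beta$. If $A$ and $B$ satisfy the UCT, this is equivalent to
\[
(\K_0(A^\alpha),[1],\K_1(A^\alpha))\cong(\K_0(B^\beta),[1],\K_1(B^\beta)).
\]
\item Suppose $G\neq\{e\}$ and put $N:=2^{\rank G-1}$. A UCT-Kirchberg algebra $C$ with $[1_C]=0$ carries a $G$-action $\gamma$ with the continuous Rokhlin property if and only if $\K_0(C)\cong\K_1(C)\cong M^{\oplus N}$ for some countable abelian group $M$. Given $\gamma$, one can take $M=\K_0(C^\gamma)\oplus\K_1(C^\gamma)$, and every such $M$ arises in this way from some $\gamma$.
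\end{enumerate}
\end{thm}
\begin{proof}
We first check that $A^\alpha$ is a Kirchberg algebra (cf.\ \cite{GarCP}). It is nuclear, being the range of a conditional expectation on $A$. Let $E_t\colon A\to A^\alpha$ be as in the proof of Lemma~\ref{lem:av}. We have $A^\alpha\neq\comp$, since otherwise a cluster point of $(E_t)$ as $t\to\infty$ would be a character of $A$. For a nonzero $b\geq0$ in $A^\alpha$, choose $z\in A$ with $zbz^*=1$. Then $E_t(z)\,b\,E_t(z)^*\to1$, so $wbw^*=1$ for some $w\in A^\alpha$.

If $A^\alpha\cong B^\beta$, then $A$ and $B$ are unitally $\KK^G$-equivalent by Theorem~\ref{thm:KK}, and conjugate by Proposition~\ref{prp:conj}. The converse is clear. Since $E\iota=1$, the algebra $A^\alpha$ is a $\KK$-retract of $A$ and inherits the UCT, and likewise for $B^\beta$. So (K4) completes the proof of (2). Assertion (1) follows from (2) and Proposition~\ref{prp:model} with $D=A^\alpha$.

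For (3), recall Hopf's theorem that $H^*(G;\quot)$ is an exterior algebra on $\rank G$ generators of odd degree. Hence the free abelian groups $\K^0(G)$ and $\K^1(G)$ have rank $N$, and the K\"unneth theorem gives
\[
\K_0(TD)\cong\K_1(TD)\cong(\K_0(D)\oplus\K_1(D))^{\oplus N}
\]
for every $D$. With $D=C^\gamma$, Theorem~\ref{thm:KK} now shows that the condition is necessary. Conversely, given $M$, let $D$ be the UCT-Kirchberg algebra with invariant $(M,0,0)$. By Proposition~\ref{prp:model} and Theorem~\ref{thm:KK}, the Kirchberg algebra $D\otimes\cO(G)$ is unitally $\KK$-equivalent to $TD$. Thus it satisfies the UCT, both of its $\K$-groups are $M^{\oplus N}$, and the class of its unit corresponds to $(c_D)_*[1_D]=0$. By (K4) it is isomorphic to $C$. This gives an action $\gamma$ on $C$ with the continuous Rokhlin property and $C^\gamma\cong D$.
\end{proof}

\end{document}
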